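# Optimal Approximation Ratios for the Interleaving Distance via Presentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, how well the interleaving distance of multiparameter persistence modules can be approximated in polynomial time, assuming P ≠ NP. For finitely presented modules of pointwise dimension at most $r$ over a finite field, we give a deterministic polynomial-time algorithm with ratio $4r+2$, for any number of parameters. We prove that ratio $\lfloor (r-5)/16\rfloor$ is NP-hard for every fixed $r\ge 21$, already for interval decomposable modules with two parameters. In terms of the number $n$ of generators and relations, our algorithm has ratio $2n+2$, while ratio $n^{1-\eta}$ for any $\eta>0$ would approximate the closest vector problem within a polynomial factor. Both the algorithm and the lower bounds replace modules by presentations and morphisms by matrices on generators. The results carry over to the homology of bifiltrations and, in terms of $r$, to persistent sheaves on finite posets.

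## 1 Introduction

Multiparameter persistence summarizes data by a *persistence module*, a functor $M\colon\mathbb R^d\to\mathbf{vec}$ from the product order to finite-dimensional vector spaces over a field $\Bbbk$. Write $p+\varepsilon$ for $p+(\varepsilon,\dots,\varepsilon)$ and put $M(\varepsilon)_p=M_{p+\varepsilon}$. An *$\varepsilon$-interleaving* is a pair of morphisms
$$f\colon M\to N(\varepsilon),\qquad g\colon N\to M(\varepsilon)$$
whose composites are the structure maps $M\to M(2\varepsilon)$ and $N\to N(2\varepsilon)$. The *interleaving distance* $d_I(M,N)$ is the infimum of the $\varepsilon\ge0$ for which such a pair exists. Over prime fields it is the most discriminative stable distance [14]. Its computational complexity is the first question on the problem list [1].

For $d=1$ it equals the bottleneck distance and is easy to compute. For $d=2$, Bjerkevik, Botnan and Kerber [5], building on [4], proved that every approximation ratio below $3$ is NP-hard. Ratio $3$ is attained for direct sums of rectangles [2], and [5] expresses the hope that it is attained more widely. The distance between two interval modules can be computed exactly [10]. We know of no published lower bound above $3$, and of no published polynomial-time algorithm with a guaranteed ratio for general modules. This paper shows that, unless P = NP, the best possible ratio is $\Theta(r)$, where $r$ is the largest dimension of a vector space in the two modules.

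Dey, Russold and Samaga [9] compute the homology of complexes of non-free one-parameter modules. They replace every module by a presentation and every morphism by a matrix on generators. Kernels and subquotients then come from block matrices, without visiting every index. Where necessary they pad a presentation with bars of length zero. Our algorithm borrows their block-matrix computation on presentations. Our argument has two parts.

First (Section 3), we pass to a subquotient of $M\oplus N$ on which every $\varepsilon$-morphism can be divided by the structure map. There an interleaving becomes an isomorphism, and isomorphism can be tested. The subquotient is computed from the presentations and is needed only at shifts of the generator grades, so the running time is polynomial even in $d$.

Second (Section 4), we build presentations whose relations force certain blocks of the matrix of an interleaving to coincide. The ranks of these blocks then solve a prescribed system of integer equations. The relations tie the blocks together through bars that taper to length zero, which leaves enough freedom to turn every $0/1$ solution into a $1$-interleaving.

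The earlier work closest to our algorithm is Bjerkevik's *pruning* [3], introduced to stabilize decompositions up to a factor $2r$ and studied further in [18]. Our subquotient is a variant of it, and the dimension count in Proposition 4 is his. We add the algebra acting on the subquotient and the resulting decision procedure. Our lower bound borrows staircase shapes from [4, 5], the splitting of an interval at a thin neck from [6, Example 9.1], and the index of a banded invertible matrix from [12, 16]. In the hard instances of [5] the pointwise dimension grows with the input. In ours it is constant.

**Applications:** Combined with Dinur's hardness theorem for the closest vector problem [11], our construction shows that the algorithm is optimal up to a constant factor for every large fixed $r$ (Section 5.1). Under the standard assumption that lattice problems are hard to approximate within polynomial factors, the exponent of its ratio in terms of the input size is optimal too (Section 5.2). We transfer these results to bifiltered simplicial complexes (Section 5.3) and treat the persistent sheaves of [9] in Section 5.4.

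## 2 Persistence modules, interleavings, and presentations

We fix notation and recall how interleavings are read off presentations. In statements about running time, $\Bbbk$ is a fixed finite field. Everything else holds over any field. We omit shifts when composing morphisms.

A set $U\subseteq\mathbb R^d$ is *convex* if $p\le q\le p'$ and $p,p'\in U$ imply $q\in U$. Its *indicator module* is $\Bbbk$ on $U$ and $0$ elsewhere, with identity maps inside $U$. If $U$ is also nonempty and connected under comparability, this is an *interval module*. A direct sum of interval modules is *interval decomposable*.

**Definition 1 (Presentation of module).** A presentation consists of *generators*, the standard basis vectors $e$ of some $\Bbbk^m$, and finitely many *relations* $\rho\in\Bbbk^m$. Each has a grade $\operatorname{gr}(\cdot)\in\mathbb R^d$, and $\rho$ involves only generators of grade at most $\operatorname{gr}(\rho)$. Let $G_p$ and $R_p$ be the spans of the generators and of the relations of grade at most $p$. The presented module is $p\mapsto G_p/R_p$.

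**Definition 2 (Presentation of morphism).** Given presentations of $M$ and $N$, an *$\varepsilon$-matrix* from $M$ to $N$ is a matrix $A$ such that
$$Ae\in G^N_{\operatorname{gr}(e)+\varepsilon}\quad\text{and}\quad A\rho\in R^N_{\operatorname{gr}(\rho)+\varepsilon}$$
for all generators $e$ and relations $\rho$ of $M$. It induces a morphism $M\to N(\varepsilon)$.

Our input is a pair of presentations with rational grades. Its *size* $n$ is the total number of generators and relations. Its *pointwise dimension* $r$ is the maximum of all $\dim M_p$ and $\dim N_p$. An algorithm has *ratio* $\gamma$ if it returns $\delta\in[0,\infty]$ with
$$\delta\le d_I(M,N)\le\gamma\delta .$$

For two grades $p,q$ of the input let $\Delta(p,q)=\max_a(q_a-p_a)$. Let $\mathcal C$ consist of $0$ and the positive numbers of the form $\Delta(p,q)$ or $\Delta(p,q)/2$. The following is due to Lesnick [14]. We include the short proof.

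**Proposition 3.** *Every morphism $M\to N(\varepsilon)$ is induced by an $\varepsilon$-matrix. If $d_I(M,N)$ is finite, then it lies in $\mathcal C$ and is attained by an interleaving.*

*Proof.*

1. Given $f$, let $Ae$ be a representative of $f[e]$ for each generator $e$. Every relation satisfies $[A\rho]=f[\rho]=0$, so $A$ is an $\varepsilon$-matrix inducing $f$.
2. Hence an $\varepsilon$-interleaving exists if and only if there are $\varepsilon$-matrices $A,B$ with $(BA-1)e\in R^M_{\operatorname{gr}(e)+2\varepsilon}$ for all generators of $M$, and symmetrically for $N$. This depends on $\varepsilon$ only through the truth of $q\le p+\varepsilon$ and $q\le p+2\varepsilon$ for input grades $p,q$. These say $\varepsilon\ge\Delta(p,q)$ and $\varepsilon\ge\Delta(p,q)/2$. So $\varepsilon$ may be replaced by the largest element of $\mathcal C$ not exceeding it. ∎

In particular, $d_I(M,N)>c$ whenever $M$ and $N$ are not $c$-interleaved.

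## 3 Approximating interleavings from presentations

In this section we construct a test that accepts when an $\varepsilon$-interleaving exists and rejects when no $(4r+2)\varepsilon$-interleaving exists.

Fix $\varepsilon\ge0$. Let $X=M\oplus N$, with projections $P_M,P_N\colon X\to X$, and put
$$D=\max_p\dim X_p\le\min\{2r,n\},\qquad H=\operatorname{Hom}(X,X(\varepsilon)).$$
In any module, $t$ denotes the structure maps from $p$ to $p+\varepsilon$. Thus $t\in H$, and $t$ commutes with all morphisms. To make sense of $t^{-1}h$ for $h\in H$, define
$$I^0_p=X_p,\qquad I^{j+1}_p=\{x\in X_p : hx\in tI^j_p\text{ for all }h\in H\},\qquad I=I^D,\tag{1}$$
$$K^0_p=\{y\in I_p: t^2y=0\},\qquad K^{j+1}_p=\Big\{y\in I_p: ty\in\sum_{h\in H}hK^j_p\Big\},\qquad K=K^D.\tag{2}$$

**Proposition 4.** *The families $K^0\subseteq K\subseteq I$ are submodules of $X$. They satisfy $I^{D+1}=I$, $K^{D+1}=K$, $t^DX\subseteq I$ and $t^{D+2}K=0$.*

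*Proof.*

1. The structure maps commute with $t$ and with every $h$. By induction, all $I^j$ and $K^j$ are submodules.
2. Since $I^1\subseteq I^0$ and (1) is monotone, the $I^j_p$ decrease. Since $t\in H$, the $K^j_p$ increase. At a fixed $p$, each term of either chain determines the next, so the chain is constant after its first repetition. As $\dim X_p\le D$, both chains are constant from $j=D$ on.
3. Suppose $t^jX\subseteq I^j$ and let $x\in X_p$. Then $h(t^{j+1}x)=t(t^jhx)$ and $t^jhx\in I^j_{p+(j+1)\varepsilon}$. Hence $t^{j+1}x\in I^{j+1}$. By induction, $t^DX\subseteq I$.
4. Suppose $t^{j+2}K^j=0$ and let $ty=\sum_a h_ax_a$ with $x_a\in K^j_p$. Then $t^{j+3}y=\sum_a h_at^{j+2}x_a=0$. By induction, $t^{D+2}K=0$. ∎

Let $Y=I/K$.

**Proposition 5.** *For $h\in H$, the rule*
$$\bar h[x]=[y],\qquad\text{where }x,y\in I_p\text{ and }ty=hx,$$
*defines an endomorphism $\bar h$ of $Y$. It depends linearly on $h$, and $\bar t=\mathrm{id}$. If $h,h',h''\in H$ satisfy $h'h=th''$, then $\bar h'\bar h=\bar h''$.*

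*Proof.*

1. A suitable $y$ exists because $I=I^{D+1}$. Two choices differ by an element of $I_p\cap\ker t\subseteq K_p$. If $x\in K_p$, then $y\in K^{D+1}_p=K_p$. So $\bar h$ is well defined.
2. The equation $ty=hx$ is preserved by structure maps, and its right side is bilinear in $h$ and $x$. This gives naturality and linearity. For $h=t$ we may take $y=x$.
3. Choose $y,z,w\in I_p$ with $ty=hx$, $tz=h'y$ and $tw=h''x$. Then $t^2z=h'hx=th''x=t^2w$. Hence $z-w\in K^0_p$, and $[z]=[w]$. ∎

It follows that $E_M=\overline{tP_M}$ and $E_N=\overline{tP_N}$ are idempotents. By Proposition 4 there are morphisms
$$\iota\colon X\to Y(D\varepsilon),\ x\mapsto[t^Dx],\qquad \pi\colon Y\to X((D+2)\varepsilon),\ [y]\mapsto t^{D+2}y .$$
They satisfy
$$\pi\iota=t^{2D+2},\qquad\iota\pi=t^{2D+2},\qquad E_M\iota=\iota P_M,\qquad\pi E_M=P_M\pi,\tag{3}$$
and likewise for $N$. For the third identity, take $y=t^DP_Mx$ in the definition of $E_M[t^Dx]$. For the fourth, apply $t^{D+1}$ to $ty=tP_Mx$.

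Let $\Pi$ be the set of points $\operatorname{gr}(e)+j\varepsilon$, where $e$ is a generator of $X$ and $0\le j\le n$. Let $\mathcal A$ be the subalgebra of $\prod_{p\in\Pi}\operatorname{End}(Y_p)$ generated by the $\bar h$. Homomorphisms of left modules $\mathcal AE_M\to\mathcal AE_N$ are right multiplications by elements of $E_M\mathcal AE_N$. Therefore $\mathcal AE_M\cong\mathcal AE_N$ if and only if there are
$$\phi\in E_N\mathcal AE_M,\quad\psi\in E_M\mathcal AE_N\qquad\text{with}\qquad\psi\phi=E_M,\quad\phi\psi=E_N.\tag{4}$$

**Proposition 6.** *If $M$ and $N$ are $\varepsilon$-interleaved, then $\mathcal AE_M\cong\mathcal AE_N$. If $\mathcal AE_M\cong\mathcal AE_N$, then $M$ and $N$ are $(2D+2)\varepsilon$-interleaved.*

*Proof.*

1. View an $\varepsilon$-interleaving $f,g$ as elements of $H$. Then $gf=t(tP_M)$, $fg=t(tP_N)$ and $(tP_N)f=tf=f(tP_M)$, with symmetric identities for $g$. By Proposition 5, $\phi=\bar f$ and $\psi=\bar g$ satisfy (4).
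2. Conversely, let $\phi,\psi$ satisfy (4). Write them as polynomials in the $\bar h$ and multiply on both sides by the appropriate idempotents. This extends them to endomorphisms of $Y$ with $\phi=E_N\phi E_M$ and $\psi=E_M\psi E_N$.
3. Since $D\le n$, the map $\iota$ sends each generator of $X$ into some $Y_p$ with $p\in\Pi$, where (4) holds. A morphism is determined by its values on generators, so $\psi\phi\iota=E_M\iota$ and $\phi\psi\iota=E_N\iota$.
4. Put $f=\pi\phi\iota$ and $g=\pi\psi\iota$. By (3), $f=P_NfP_M$ and $g=P_MgP_N$. So $f$ and $g$ are morphisms between $M$ and $N$ with shift $(2D+2)\varepsilon$. Moreover,
$$gf=\pi\psi(\iota\pi)\phi\iota=t^{2D+2}\pi\psi\phi\iota=t^{2D+2}\pi\iota P_M=t^{4D+4}P_M .$$
In the same way $fg=t^{4D+4}P_N$. ∎

Brooksbank and Luks [7] give a deterministic algorithm that decides, with polynomially many field operations, whether two finite-dimensional modules over an algebra are isomorphic. The modules are given by the matrices of a set of algebra generators. We use it in the following algorithm **PresInt**.

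**Input:** Presentations of $M$ and $N$. Steps 1–4 are run for every $\varepsilon\in\mathcal C$.

**Step 1:** Compute a basis $A_1,A_2,\dots$ of the space of $\varepsilon$-matrices from $X$ to $X$.

**Step 2:** For each $p\in\Pi$, start with $\tilde I=G_p$ and repeat
$$\tilde I\leftarrow\{x\in G_p: A_ax\in\tilde I+R_{p+\varepsilon}\text{ for all }a\}$$
until nothing changes. Then start with $\tilde K=\tilde I\cap R_{p+2\varepsilon}$ and do the same with
$$\tilde K\leftarrow\tilde I\cap\Big(\sum_aA_a\tilde K+R_{p+\varepsilon}\Big).$$

**Step 3:** Compute the operator of each $A_a$ on each $\tilde I/\tilde K$ by solving $y\equiv A_ax \pmod{R_{p+\varepsilon}}$ for $y\in\tilde I$. Close the span of these operators under products to obtain a basis of $\mathcal A$.

**Step 4:** Accept $\varepsilon$ if $\mathcal AE_M\cong\mathcal AE_N$.

**Output:** The smallest accepted $\varepsilon$, or $\infty$ if there is none.

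**Theorem 7.** *The algorithm **PresInt** approximates the interleaving distance with ratio $\min\{4r+2,\,2n+2\}$. It is deterministic and runs in polynomial time, also when $d$ is part of the input.*

*Proof.* By Proposition 3, the $A_a$ induce a spanning set of $H$, and the identity matrix induces $t$. So Step 2 is the recursion (1), (2) lifted to $G_p$, and $\tilde I/\tilde K=Y_p$. Step 3 therefore computes $\mathcal A$.

Let $\delta$ be the output. If $d_I(M,N)$ is finite, it is accepted by Propositions 3 and 6. Hence $\delta\le d_I(M,N)$. Proposition 6 also gives $d_I(M,N)\le(2D+2)\delta$.

We have $|\mathcal C|,|\Pi|=O(n^2)$. Step 1 is a linear system in at most $n^2$ unknowns. Each loop in Step 2 has at most $n+1$ rounds. As in [9, Section 3], a condition $Ax\in\operatorname{im}W$ is solved by projecting the kernel of the block matrix $(A\ \ {-W})$, so each round is Gaussian elimination. Finally, $\dim\mathcal A\le|\Pi|n^2$, so Steps 3 and 4 take polynomial time. ∎

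**Example 8.** Let $d=1$, and let $M$ and $N$ be the interval modules on $[0,\infty)$ and $[1,\infty)$. Then $\mathcal C=\{0,\frac12,1\}$. For $\varepsilon<1$, the $\varepsilon$-matrices are triangular and $Y=X$. The algebra $\mathcal A$ is triangular, and the test rejects. For $\varepsilon=1$, all $2\times2$ matrices occur and (1) removes the part of $X$ below $1$. Now $\mathcal A$ is the full matrix algebra, and the output is $1$.

## 4 Presentations of integer linear systems

In this section we encode integer equations in two-parameter modules of small pointwise dimension.

**Definition 9 (Cover system).** A cover system consists of equations
$$\sum_{j\in J_i}x_j=1\qquad(i=1,\dots,k)$$
with $1\le|J_i|\le3$, in which every variable occurs.

A variable will be a ladder of bars of consecutive lengths, with one copy at each equation containing it. Its value is the amount by which an interleaving moves the ladder.

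We write $\langle u,v\rangle$ for the point $(v+u,v-u)\in\mathbb R^2$. Then $\langle u,v\rangle\le\langle u',v'\rangle$ means $|u-u'|\le v'-v$, and a shift by $\varepsilon$ adds $\varepsilon$ to the *height* $v$. For a $1$-Lipschitz function $\alpha$, the set $U_\alpha=\{\langle u,v\rangle: v\ge\alpha(u)\}$ is closed upwards.

Fix a cover system and an integer $c\ge1$, and put
$$L=2c+1,\qquad\Lambda=3L.$$
Equation $i$ gets the *site* $u_i=7i\Lambda$. Assign distinct *slots* $a\in\{1,2,3\}$ to its variables. The variable in slot $a$ gets the two *private points*
$$u_i+a\Lambda\qquad\text{and}\qquad u_i-(4-a)\Lambda .$$
Let $S_j$ be the set of sites of the equations containing $x_j$. Let $Z_j$ consist of $S_j$ and all private points of $x_j$. All these numbers are multiples of $\Lambda$. A private point lies in one set $Z_j$, and a site lies in at most three.

For integers $-L\le s\le L$ define
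$$\alpha_j(u)=\operatorname{dist}(u,Z_j),\qquad\beta_{j,s}(u)=\max\{\alpha_j(u)+L-|s|,\ \ 2L+s-\operatorname{dist}(u,S_j)\}.$$
Let $T_{j,s}$ be the indicator module of $U_{\alpha_j}\setminus U_{\beta_{j,s}}$. Let $Q_i(\ell)$ denote the square $\{|u-u_i|\le v<\ell-|u-u_i|\}$, and also its indicator module.

**Proposition 10.**

1. *The support of $T_{j,s}$ is the union of the band $\{\alpha_j(u)\le v<\alpha_j(u)+L-|s|\}$ and the squares $Q_i(2L+s)$ with $j\in J_i$.*
2. *For $|s|<L$, the module $T_{j,s}$ is an interval module with a presentation of size at most $10|S_j|$.*
3. *We have $T_{j,-L}=\bigoplus_{i:j\in J_i}Q_i(L)$ and $T_{j,L}=\bigoplus_{i:j\in J_i}Q_i(3L)$.*
4. *For $-L\le s<L$, the modules $T_{j,s}$ and $T_{j,s+1}$ are $1$-interleaved.*

*Proof.*

1. The band and the squares lie in the support by definition. Any point of the support outside the band satisfies $|u-z|\le v<2L+s-|u-u_i|$ for some $z\in Z_j$ and $u_i\in S_j$. Then $|z-u_i|<2L+s\le\Lambda$. So $z=u_i$, and the point lies in $Q_i(2L+s)$.
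2. Every point of the support lies above some $\langle z,0\rangle$ with $z\in Z_j$, and these points lie in the band. For consecutive $z<z'$ in $Z_j$, their join
$$q(z,z')=\Big\langle\frac{z+z'}2,\frac{z'-z}2\Big\rangle$$
also lies in the band. So the support is connected.

   Take a generator $e_z$ at each $\langle z,0\rangle$ and the relation $e_z-e_{z'}$ at each such join. The generators below any point form a consecutive run, so this presents the indicator module of $U_{\alpha_j}$. It remains to kill $U_{\beta_{j,s}}$. Put $w=L-|s|$ and $\ell=2L+s$. This set is generated by $\langle z,w\rangle$ for each private point $z$, and by $\langle z,0\rangle+(\ell,w)$ and $\langle z,0\rangle+(w,\ell)$ for each site $z\in S_j$. Add the relation $e_z$ at each of these points. We have used $3|S_j|$ generators and fewer than $7|S_j|$ relations.
3. For $|s|=L$ the band is empty. Points of squares at different sites are incomparable.
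4. Both modules are quotients of the indicator module of $U_{\alpha_j}$. Since $|\beta_{j,s}-\beta_{j,s+1}|\le1$, its structure map with shift $1$ descends to the quotients in both directions. ∎

We now define
$$M=\bigoplus_j\bigoplus_{|s|<L}T_{j,s}\ \oplus\ \bigoplus_iQ_i(L),\qquad N=\bigoplus_j\bigoplus_{|s|<L}T_{j,s}\ \oplus\ \bigoplus_iQ_i(3L).\tag{5}$$

**Proposition 11.** *The pair (5) has size at most $360kc$ and pointwise dimension at most $16c+5$.*

*Proof.*

1. A square has one generator and two relations, and $\sum_j|S_j|\le3k$. So each module has size at most $30k(2L-1)+3k\le60kL\le180kc$.
2. Suppose $T_{j,s}$ is nonzero at $\langle u,v\rangle$, and let $z\in Z_j$ be nearest to $u$. Since $\beta_{j,s}\le\alpha_j+\Lambda$, we have $v-\Lambda<|u-z|\le v$. At most two multiples $z$ of $\Lambda$ satisfy this, one on each side of $u$.

   If such a nearest point $z$ is a site, then $|u-z|\le3\Lambda/2$, because $Z_j$ has points within $3\Lambda$ on both sides of $z$. Sites are at least $7\Lambda$ apart, so at most one site arises in this way. Hence at most $3+1$ variables contribute at $\langle u,v\rangle$. With at most one square, the dimension is at most $4(2L-1)+1=16c+5$. ∎

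**Proposition 12.** *If the cover system has a $0/1$ solution, then $M$ and $N$ are $1$-interleaved.*

*Proof.* Each equation contains exactly one variable with $x_j=1$. By Proposition 10(3), the squares of $M$ form $\bigoplus_{x_j=1}T_{j,-L}$, and those of $N$ form $\bigoplus_{x_j=1}T_{j,L}$. Match the summand $T_{j,s}$ of $M$ with the summand $T_{j,s+x_j}$ of $N$. This is a bijection, and Proposition 10(4) applies. ∎

For the converse, let $f,g$ be any $c$-interleaving of $M$ and $N$. Consider the line $u=u_i$. On it, $T_{j,s}$ with $j\in J_i$ restricts to the bar $[0,2L+s)$. The square of equation $i$ restricts to $[0,L)$ in $M$ and to $[0,3L)$ in $N$. All other summands vanish on this line below height $\Lambda$.

Thus $V_i=M_{\langle u_i,0\rangle}$ and $V_i'=N_{\langle u_i,0\rangle}$ have bases indexed by these bars. We say that a bar $[0,2L+s)$ has *level* $s$. Each space has $|J_i|$ basis vectors at every level $|s|<L$. In addition, $V_i$ has one at level $-L$, and $V_i'$ has one at level $L$.

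All these bars are longer than $2c$, so the structure maps identify the spaces at heights $0$, $c$ and $2c$. Under these identifications, $f$ and $g$ give mutually inverse matrices
$$F_i\colon V_i\to V_i',\qquad F_i^{-1}\colon V_i'\to V_i .$$
Let $W_i$ be the submatrix of $F_i$ formed by the rows of level $-c<s'\le c$ and the columns of level $-2c<s\le0$. It does not involve the squares.

**Proposition 13.** *We have $\operatorname{rank}W_i=|J_i|\,c+1$.*

*Proof.*

1. A basis vector of level $s$ vanishes at height $2L+s$, so its image under $f$ or $g$ vanishes at height $2L+s+c$. The basis vectors of level greater than $s+c$ are still independent at that height. Hence $F_i$ and $F_i^{-1}$ raise levels by at most $c$.
2. Let $V_{\le0}\subseteq V_i$ and $V'_{\le-c}\subseteq V_i'$ be the spans of the indicated levels. Applying 1 to $F_i^{-1}$ gives $V'_{\le-c}\subseteq F_iV_{\le0}$. Since $F_i$ is injective, the induced map $V_{\le0}\to V_i'/V'_{\le-c}$ has rank
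$$\dim V_{\le0}-\dim V'_{\le-c}=(|J_i|L+1)-|J_i|(L-c)=|J_i|\,c+1 .$$
3. The matrix of this map has the rows $s'>-c$ and the columns $s\le0$. By 1, its rows with $s'>c$ and its columns with $s\le-2c$ are zero. Deleting them leaves $W_i$. ∎

**Proposition 14.** *There are $2c\times2c$ matrices $\Phi_j$, one for each variable, such that every $W_i$ is block diagonal with blocks $\Phi_j$, $j\in J_i$.*

*Proof.* Fix a summand $T_{j,s}$ of $M$ and a summand $T_{j',s'}$ of $N$ with $|s'|\le c$. The band of $T_{j',s'}$ has thickness $L-|s'|>c$. For $z\in Z_j$, let $\lambda_z\in\Bbbk$ be the component of $f[e_z]$ in $T_{j',s'}$ at $\langle z,c\rangle$. If $z\notin Z_{j'}$, then $\alpha_{j'}(z)\ge\Lambda>c$, so this component is $\lambda_z=0$.

1. Let $z<z'$ be consecutive in $Z_j$. Suppose $Z_{j'}$ contains $z$ or $z'$, and no point strictly between them. Then $\alpha_{j'}(\frac{z+z'}2)=\frac{z'-z}2$, so $q(z,z')+c$ lies in the band of $T_{j',s'}$. At this point, the image of the relation $e_z-e_{z'}$ has component $\lambda_z-\lambda_{z'}$. Hence $\lambda_z=\lambda_{z'}$.
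2. If $j'=j$, then 1 applies to all consecutive pairs, so $\lambda_z$ is independent of $z$. This common value is the $(s',s)$ entry of $\Phi_j$.
3. Let $j\ne j'$ have slots $a\ne a'$ in equation $i$. If $a<a'$, apply 1 to $u_i$ and $u_i+a\Lambda$. If $a>a'$, apply it to $u_i-(4-a)\Lambda$ and $u_i$. In both cases the private point of $x_{j'}$ on that side is farther from $u_i$, so the hypothesis of 1 holds. The private point of $x_j$ is not in $Z_{j'}$, and therefore $\lambda_{u_i}=0$.

The entries of $W_i$ are the numbers $\lambda_{u_i}$, so the claim follows. ∎

**Theorem 15.** *Given a cover system with $k$ equations and an integer $c\ge1$, one can construct, in time polynomial in $k$ and $c$, interval decomposable two-parameter modules $M,N$ of size at most $360kc$ and pointwise dimension at most $16c+5$ with the following properties.*

1. *If the system has a $0/1$ solution, then $d_I(M,N)\le1$.*
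2. *If it has no integer solution with all $|x_j|\le c$, then $d_I(M,N)>c$.*

*Proof.* Take the modules (5), with the explicit presentations above. Their grades are integers of absolute value $O(kc)$. Propositions 10–12 give everything except 2. Given a $c$-interleaving, put
$$x_j=\operatorname{rank}\Phi_j-c\in\{-c,\dots,c\}.$$
By Propositions 13 and 14,
$$\sum_{j\in J_i}x_j=\operatorname{rank}W_i-|J_i|\,c=1$$
for every $i$. So in case 2 there is no $c$-interleaving, and Proposition 3 gives $d_I(M,N)>c$. ∎

**Example 16.** The system $x_1+x_2=x_2+x_3=x_1+x_3=1$ has no integer solution, so $d_I(M,N)>c$. Nevertheless, the restrictions of $M$ and $N$ to every line of slope one are $1$-interleaved. Such a line meets the squares of at most one equation, and we can move the ladder of either variable of that equation.

## 5 Applications

An instance of the closest vector problem consists of an integer matrix $B$ with independent columns, an integer vector $y$, and a positive integer $T$. Let $\operatorname{dist}(B,y)$ be the minimum of $\|Bz-y\|_\infty$ over integer vectors $z$. The problem $\mathrm{GapCVP}_\gamma$ asks to distinguish $\operatorname{dist}(B,y)\le T$ from $\operatorname{dist}(B,y)>\gamma T$. Standard binary adders turn it into a cover system.

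**Proposition 17.** *From $(B,y,T)$ one can construct in polynomial time a cover system with the following properties.*

1. *If $\operatorname{dist}(B,y)\le T$, it has a $0/1$ solution.*
2. *For every $c\ge1$, if it has an integer solution with all $|x_j|\le c$, then $\operatorname{dist}(B,y)\le4cT$.*

*Proof.* See Appendix A. ∎

### 5.1 Modules of bounded pointwise dimension

Dinur [11] proved that $\mathrm{GapCVP}_\gamma$ in dimension $m$ is NP-hard for $\gamma=m^{\kappa/\log\log m}$, for some constant $\kappa>0$. In particular, it is NP-hard for every constant $\gamma$.

**Theorem 18.** *For every fixed $r\ge21$, it is NP-hard to approximate the interleaving distance with ratio $\lfloor(r-5)/16\rfloor$ on interval decomposable two-parameter modules of pointwise dimension at most $r$.*

*Proof.* Let $c=\lfloor(r-5)/16\rfloor$. Apply Proposition 17 and Theorem 15 to an instance of $\mathrm{GapCVP}_{4c}$. The resulting modules have pointwise dimension at most $r$. They satisfy $d_I\le1$ in the positive case and $d_I>c$ in the negative case. An algorithm with ratio $c$ returns $\delta\le1$ in the first case and $\delta>1$ in the second. ∎

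With Theorem 7, the best polynomial-time ratio is therefore $\Theta(r)$ unless P = NP. In particular, exact computation is NP-hard already for $r=21$.

### 5.2 The ratio in terms of the size

**Theorem 19.** *Suppose that, for some $\eta>0$, a polynomial-time algorithm has ratio $n^{1-\eta}$ on interval decomposable two-parameter modules. Then $\mathrm{GapCVP}_\gamma$ can be solved in polynomial time for some $\gamma$ polynomial in the input length.*

*Proof.* Choose an integer $q\ge1/\eta$. Let the system from Proposition 17 have $k$ equations, and apply Theorem 15 with $c=(360k)^q$. This takes polynomial time. We have $n\le(360k)^{q+1}$, so
$$n^{1-\eta}\le(360k)^{(q+1)(1-1/q)}\le c .$$
As in Theorem 18, the algorithm decides $\mathrm{GapCVP}_{4c}$. The number $4c$ is polynomially bounded in the length of $(B,y,T)$. ∎

Lattice-based cryptography rests on the conjecture that lattice problems cannot be approximated within polynomial factors in polynomial time [17]. For the lattices used there, the input length is polynomial in the dimension. Under this conjecture, the exponent in the ratio $2n+2$ of Theorem 7 cannot be lowered.

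### 5.3 Persistent homology of bifiltrations

A *bifiltration* is a finite simplicial complex in which every simplex has a grade in $\mathbb R^2$ that is at least the grades of its faces.

**Corollary 20.** *The interleaving distance of the homology modules of two bifiltrations can be approximated with ratio $4r+2$ in polynomial time. Theorems 18 and 19 hold for $H_1$ of two-dimensional bifiltrations, with $n$ the number of simplices.*

*Proof.* A presentation of the homology can be computed in polynomial time [15], so Theorem 7 applies.

For the lower bounds we realize (5) in the usual way [8]. Take a base vertex whose grade is below all others. For each generator add a loop of three edges through it, at the grade of the generator. Each relation has the form $e$ or $e-e'$. At its grade, attach a disc along the corresponding closed path, triangulated with a constant number of new interior vertices. The first homology at $p$ is $G_p/R_p$, naturally in $p$. There are $O(kc)$ simplices, which changes only the constant $360$ in the proof of Theorem 19. ∎

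### 5.4 Persistent sheaves over posets

We view a persistent sheaf on a finite poset $P$ as a finitely presented functor $P\times\mathbb R\to\mathbf{vec}$, with shifts acting on the second factor.

**Theorem 21.** *For persistent sheaves of pointwise dimension at most $r$, the interleaving distance can be approximated with ratio $4r+2$ in polynomial time. Ratio $\lfloor(r-4)/12\rfloor$ is NP-hard for every fixed $r\ge16$.*

*Proof.* Sections 2 and 3 apply unchanged when $\Delta$ is the difference of the real coordinates.

For the lower bound, let $P$ consist of the equations and the variables, with $i<j$ if $j\in J_i$. Let $T_{j,s}$ be the indicator module with the bar $[0,L-|s|)$ over $j$ and the bar $[0,2L+s)$ over every $i<j$. Let $Q_i(\ell)$ be the bar $[0,\ell)$ over $i$. Define $M,N$ by (5). Their pointwise dimension is at most $3(2L-1)+1=12c+4$.

Proposition 10(3), (4) and Propositions 12 and 13 hold with the same proofs. For Proposition 14, use naturality along $i<j'$. This map kills $T_{j,s}$ for $j\ne j'$. On $T_{j',s'}$ with $|s'|\le c$, it is the identity at height $c$. So the off-diagonal blocks of $W_i$ vanish, and the diagonal block of $j'$ is determined by $f$ over $j'$. We conclude as in Theorems 15 and 18. ∎

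## 6 Conclusion

Working with presentations, we obtained a polynomial-time approximation of the interleaving distance whose ratio is linear in the pointwise dimension, and we proved that a linear ratio is necessary unless P = NP. Two limitations remain. We have not determined the optimal coefficient of $r$, which lies between $1/16$ and $4$. The lower bound $n^{1-\eta}$ uses a lattice assumption rather than P ≠ NP, because the lattice gaps it needs are not expected to be NP-hard [13].

Our hard instances rely on intervals that can split into several pieces, which upsets cannot do. This raises a further question: can the interleaving distance between direct sums of upset modules be approximated with a polylogarithmic ratio?

## References

1. American Institute of Mathematics. Problems from the Multidimensional Persistence Workshop. aimath.org/pastworkshops/persistenceproblems.pdf.
2. H. B. Bjerkevik. On the stability of interval decomposable persistence modules. *Discrete Comput. Geom.* 66, 2021.
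3. H. B. Bjerkevik. Stabilizing decomposition of multiparameter persistence modules. arXiv:2305.15550.
4. H. B. Bjerkevik and M. B. Botnan. Computational complexity of the interleaving distance. *SoCG*, 2018.
5. H. B. Bjerkevik, M. B. Botnan and M. Kerber. Computing the interleaving distance is NP-hard. *Found. Comput. Math.* 20, 2020.
6. M. B. Botnan and M. Lesnick. Algebraic stability of zigzag persistence modules. *Algebr. Geom. Topol.* 18, 2018.
7. P. A. Brooksbank and E. M. Luks. Testing isomorphism of modules. *J. Algebra* 320, 2008.
8. G. Carlsson and A. Zomorodian. The theory of multidimensional persistence. *Discrete Comput. Geom.* 42, 2009.
9. T. K. Dey, F. Russold and S. N. Samaga. Efficient algorithms for complexes of persistence modules with applications. arXiv:2403.10958.
10. T. K. Dey and C. Xin. Computing bottleneck distance for multi-parameter interval decomposable persistence modules. arXiv:1803.02869.
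11. I. Dinur. Approximating SVP$_\infty$ to within almost-polynomial factors is NP-hard. *Theoret. Comput. Sci.* 285, 2002.
12. D. Gross, V. Nesme, H. Vogts and R. F. Werner. Index theory of one dimensional quantum walks and cellular automata. *Comm. Math. Phys.* 310, 2012.
13. O. Goldreich and S. Goldwasser. On the limits of nonapproximability of lattice problems. *J. Comput. Syst. Sci.* 60, 2000.
14. M. Lesnick. The theory of the interleaving distance on multidimensional persistence modules. *Found. Comput. Math.* 15, 2015.
15. M. Lesnick and M. Wright. Computing minimal presentations and bigraded Betti numbers of 2-parameter persistent homology. *SIAM J. Appl. Algebra Geom.* 6, 2022.
16. M. Lindner and G. Strang. The main diagonal of a permutation matrix. *Linear Algebra Appl.* 439, 2013.
17. D. Micciancio and O. Regev. Lattice-based cryptography. In *Post-Quantum Cryptography*, Springer, 2009.
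18. R. N. Nehme. Pruning distance of upset-decomposable persistence modules. arXiv:2602.15243.

## A Proofs in Section 5

*Proof of Proposition 17.*

1. Apply Cramer's rule to a maximal nonsingular square submatrix of $B$. This gives an efficiently computable $b$, polynomial in the input length, such that $\|Bz-y\|_\infty\le T$ implies $\|z\|_\infty<2^b$. Choose $b'$ with $T<2^{b'}\le2T$. In the system $Bz-y=w$, substitute
$$z_a=\sum_{0\le l<b}2^l(z^+_{al}-z^-_{al}),\qquad w_a=\sum_{0\le l<b'}2^l(w^+_{al}-w^-_{al}).$$
If $\operatorname{dist}(B,y)\le T$, the resulting system has a $0/1$ solution. An integer solution bounded by $c$ gives $\|w\|_\infty\le2c\cdot2^{b'}\le4cT$.

   It remains to build a cover system in more variables such that every $0/1$ solution of this system extends to a $0/1$ solution of the cover system, and every integer solution of the cover system restricts to a solution of this system.

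2. Add a variable $o$ with the equation $o=1$. Give every variable $\xi$, including those created below, a partner $\bar\xi$ with $\xi+\bar\xi=1$. For variables that are not partners, with $\mu\ne\nu$, the conditions $\xi=0$, $\xi=\mu$ and $\xi=\mu+\nu$ are then expressed by the cover equations
$$\bar\xi=1,\qquad\bar\xi+\mu=1,\qquad\bar\xi+\mu+\nu=1 .$$

3. In each equation from 1, move negative terms to the other side, multiply constants by $o$, and expand all coefficients in binary. Each side becomes a sum of polynomially many terms $2^l\xi$.

   Two terms $2^l\xi$ and $2^l\zeta$ on the same side may be replaced by $2^l\sigma$ and $2^{l+1}\kappa$, where $\sigma,\kappa,\mu,\nu$ are new variables subject to
$$\xi=\mu+\kappa,\qquad\zeta=\nu+\kappa,\qquad\sigma=\mu+\nu .$$
These conditions imply $\xi+\zeta=\sigma+2\kappa$ over the integers. If $\xi,\zeta\in\{0,1\}$, then setting $\kappa=\xi\zeta$ extends to a $0/1$ solution of them.

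4. Process the exponents in increasing order, leaving at most one term at each. Suppose a side starts with $\tau$ terms and exponents at most $l_0$. The number of terms stays $\tau$, and each exponent needs fewer than $\tau$ replacements. Every exponent reached beyond $l_0$ keeps one term permanently. So the process ends by exponent $l_0+\tau$, after polynomially many steps.

5. Finally, require the variables at equal exponents on the two sides to be equal, and require a variable without a counterpart to be $0$. Keep only the cover equations created in 2–5. Over the integers they imply the equations from 1. Conversely, extend a $0/1$ solution from 1 as in 3. The two sides are then binary expansions of the same number, so their digits agree and all cover equations hold. ∎
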